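\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\wid}{\mathop{\rm wd}}
\newcommand{\define}[1]{{\bfseries\itshape{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:}\hspace*{1em}}{\hfill\rule{6pt}{6pt}\par\medskip}
\begin{document}
\title{Planar Drawings of Higher-Genus Graphs\\ in Optimal Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the area needed to draw a genus-$g$ graph that has been cut open along a chord-free polygonal schema, when every edge and every side of the schema must be straight. If the cut-open graph has $n$ vertices, we draw it in linear time on an $O(n\sqrt g)\times O(n\sqrt g)$ grid, and we show that area $\Omega(gn^2)$ can be necessary. In our drawings, the two copies of each side are subdivided in the same proportions. For the torus, this gives periodic straight-frame drawings on an $O(n)\times O(n)$ grid, where the previous bounds were $O(n^4)\times O(n^4)$ with periodicity and $O(n)\times O(n^2)$ without it. The frame may also be prescribed. Any convex lattice polygon can be used after scaling by $O(n)$, and in any convex polygon of potential resolution $d$ we achieve the optimal resolution $\Omega(d/n)$, improving on $\Omega(d/n^3)$.
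\end{abstract}

\section{Introduction}
A planar graph on $n$ vertices has a crossing-free drawing with straight edges and with its vertices on an $O(n)\times O(n)$ integer grid~\cite{fpp,schnyder}, and nested triangles show that quadratic area is needed~\cite{dlt}. It is natural to ask how much of this survives for a graph $G$ embedded in an orientable surface of genus $g\ge1$.

To show such a graph on a flat page, one cuts the surface along edges of $G$ until it becomes a disk. The result is a plane graph $G^*$ whose outer cycle, the \emph{polygonal schema}, is divided into paths called \emph{sides}. The sides come in pairs, and gluing each side to its twin restores the surface. A \emph{canonical} schema has $4g$ sides. Throughout, $n$ is the number of vertices of $G^*$, with repeated copies counted. We would like a crossing-free drawing of $G^*$ to meet four criteria:
\begin{enumerate}
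\item \emph{Straight-line edges:} no edge has a bend.
\item \emph{Straight frame:} each side occupies a single line segment.
\item \emph{Small area:} the vertices lie on a small integer grid.
\item \emph{Aligned sides:} twin sides are subdivided in the same proportions.
\end{enumerate}
The first three are due to Duncan, Goodrich, and Kobourov~\cite{dgk}. The fourth lets a reader follow the graph across the frame. For a torus drawn in a rectangle it says that the drawing is \emph{periodic}, so that its translates fit together in the plane. The first two criteria force every side to be free of chords, and we assume this as in~\cite{dgk}.

The main theorem of Duncan {\it et al.}~\cite{dgk} gives a straight-line, straight-frame drawing for $g=1$ on an $O(n)\times O(n^2)$ grid, without alignment. Castelli Aleardi, Fusy, and Kostrygin~\cite{cfk} obtain alignment on an $O(n^4)\times O(n^4)$ grid. Smaller periodic drawings are known when the straight frame is not required. After work of Gon\c{c}alves and L\'ev\^eque~\cite{gl} and of Castelli Aleardi, Devillers, and Fusy~\cite{cdf}, a grid of size $O(n)\times O(n)$ was recently reached in that setting by Castelli Aleardi, Feng, and Fusy~\cite{cff}.

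For $g>1$, Duncan {\it et al.}\ asked whether polynomial area is possible. Chambers, Eppstein, Goodrich, and L\"offler~\cite{cegl} showed that it is, even in a prescribed convex polygon $P$. They define the \emph{resolution} of a drawing as the least distance from a vertex to another vertex or to a non-incident edge. The \emph{potential resolution} $d(P)$ is the least altitude of a triangle spanned by three corners of $P$. Their drawings have resolution $\Omega(d(P)/n^3)$. If $P$ has integer corners and diameter $\Delta$, they obtain a grid drawing in a scaled copy of $P$ of diameter $O(\Delta^4n^6)$.

\paragraph{Our Contributions.}
We give one algorithm, \emph{Peel-and-Brace}, that meets all four criteria in every genus. Given $G^*$, it takes linear time and produces any of the following:
\begin{itemize}
\item for $g=1$ and four sides, a periodic drawing in a square on an $O(n)\times O(n)$ grid (Theorem~\ref{thm:torus});
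\item for a schema with $O(g)$ sides, a drawing on an $O(n\sqrt g)\times O(n\sqrt g)$ grid (Theorem~\ref{thm:genus});
\item for a prescribed convex polygon $P$, a drawing of resolution $\Omega(d(P)/n)$ (Theorem~\ref{thm:main}), and, if $P$ has integer corners, a grid drawing in a scaled copy of diameter $O(\Delta n)$ (Theorem~\ref{thm:torus}).
\end{itemize}
The area $O(gn^2)$ and the resolution are both optimal in the worst case (Theorem~\ref{thm:lower}). All hidden constants are absolute, although they are large.

Like Chambers {\it et al.}, we straighten paths in order to split the problem into convex pieces. We fill the pieces by Schnyder's face-counting method~\cite{schnyder}, as extended by Felsner~\cite{felsner}, with weighted faces as in Dhandapani~\cite{dhandapani}. What is new is a decomposition of constant geometric depth: the paths that form it all have both ends on the frame. We therefore lose a constant factor only a constant number of times. A second new ingredient spaces the vertices of a path to suit the pieces on both of its sides, and this also yields the alignment.

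\section{Finding Polygonal Schemas and Braces}
A path is \define{chord-free} if no edge joins two of its nonconsecutive vertices. A \define{framed graph} is a simple connected plane graph $G^*$ whose outer face is bounded by a cycle $B$, together with a division of $B$ into $k\ge3$ chord-free paths $P_1,\dots,P_k$. These are the sides. They are listed counterclockwise, each has at least one edge, and consecutive sides share an end. In addition, some or all of the sides may be grouped into disjoint pairs of \define{twins}, with an isomorphism between the two paths of each pair.

A \emph{convex $k$-gon} $P$ has corners $c_1,\dots,c_k$ in counterclockwise order, with indices modulo $k$, and all its angles are less than $\pi$. A \define{drawing in $P$} is a crossing-free straight-line drawing that respects the embedding and maps $P_i$ onto the segment $c_ic_{i+1}$. It is \define{aligned} if corresponding vertices of twin sides divide their segments in the same ratio, measured from corresponding ends. Running times count arithmetic operations at unit cost.

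\subsection{Constructing Small Chord-Free Schemas}
Our algorithm accepts any framed graph. If no schema is supplied, the following lemma serves as the \emph{Peel} step. It adapts the shortcutting idea that Duncan {\it et al.}~\cite{dgk} use for canonical schemas.

\begin{lemma}\label{lem:peel}
Let $G=(V,E)$ be a simple graph cellularly embedded in an orientable surface of genus $g\ge1$. In polynomial time we can cut $G$ into a framed graph with at most $2|V|+4g$ vertices and with $k$ sides, where $4g\le k\le12g-6$.
\end{lemma}

\begin{proof}
Let $H$ consist of the edges not crossed by some spanning tree of the dual. The complement of $H$ is an open disk, and it remains one as we repeatedly delete vertices of degree one. Euler's formula gives $|E(H)|-|V(H)|=2g-1$. Suppressing the vertices of degree two therefore leaves between $2g$ and $6g-3$ edges. Each of them gives two twin sides when we cut along $H$. The cut graph is simple and has $|V|-|V(H)|+2|E(H)|\le2|V|+4g$ vertices.

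Suppose that a side has a chord $e$, which spans a subpath $Q$ with at least two edges. Adding $e$ to $H$ splits the disk in two, and one part is bounded by $Q$ and $e$. The twin of $Q$ lies on the other part. Thus deleting one edge of $Q$ from $H$ merges the parts into a disk, and the rest of $Q$ disappears as we delete vertices of degree one. This decreases $|E(H)|$, so after at most $|E|$ rounds every side is chord-free.
\end{proof}

\subsection{Bracing a Schema}
From now on, a \define{disk} is a simple plane graph whose outer face is bounded by a cycle and whose inner faces are triangles. A \emph{chord} of a disk is an inner edge with both ends on the outer cycle, and a disk without one is \emph{chordless}.

We may assume that $G^*$ is a disk. In an inner face with boundary walk $v_1,\dots,v_m$, insert a cycle $v'_1,\dots,v'_m$, join $v'_j$ to $v_j$ and $v_{j+1}$, and join one more new vertex to every $v'_j$. This adds $O(n)$ vertices and no edge between old vertices, so the sides stay chord-free. The additions are erased from the final drawing.

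A \define{brace} is a path with at least two edges whose inner vertices are not on $B$ and whose ends are on $B$ but not on a common side. Sides and braces are called \define{tracks}. Given braces with no inner vertices in common, a \define{placement} is obtained as follows. Choose a convex $k$-gon $P$. Put the vertices of each $P_i$ in order at distinct points of $c_ic_{i+1}$, from $c_i$ to $c_{i+1}$. Then put the vertices of each brace in order at distinct points of the segment between its ends.

\begin{lemma}\label{lem:brace}
In linear time we can find braces with no inner vertices in common, and a partition of the inner faces of $G^*$ into chordless disks, called \define{cells}, such that
\begin{enumerate}
\item all track edges and all chords of $G^*$ lie on cell boundaries, and every vertex on a cell boundary lies on a track;
\item the boundary of each cell consists of two disjoint paths, its \define{base} and its \define{top}, joined by two edges; the base is a chord of $G^*$ or a subpath of a track with at least one edge; the top is a single vertex or a brace edge with neither end on $B$;
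\item in every placement, the cell boundaries are drawn without crossings and divide $P$ into triangles and strictly convex quadrilaterals; the \define{corners} of a cell are exactly the ends of its base and the vertices of its top.
\end{enumerate}
\end{lemma}

\begin{proof}
In any placement, three vertices of $B$ are collinear exactly when they lie on a common side. For this reason none of the choices below depends on the placement. In this proof, convex polygons may have flat angles but must have positive area.

Call a chordless disk in $G^*$ a \emph{pocket} if
\begin{itemize}
\item its boundary consists of a path $U=(u_0,\dots,u_r)$ of vertices of $B$ and a disjoint path $X$, joined by two edges;
\item $X$ is a single track vertex or a brace edge with neither end on $B$; and
\item its boundary is drawn as a convex polygon whose angles at the vertices of $X$ are less than $\pi$.
\end{itemize}
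First cut $G^*$ along all of its chords. No chord has both ends on one side, so the pieces are drawn as convex polygons. Each is a pocket, with $X$ any vertex at which its angle is not flat. We now process pockets until none is left. There are three cases.

\smallskip\noindent{\bf Case 1:} $r=0$. The pocket is a triangle. It becomes a cell with base $X$ and top $u_0$.

\smallskip\noindent{\bf Case 2:} $r\ge1$ and $U$ is drawn straight. Then $U$ is a chord of $G^*$ or, since sides are chord-free, a subpath of a side. The pocket becomes a cell with base $U$ and top $X$. If $X$ is one vertex, the cell is a triangle. Otherwise $X$ lies in the interior of $P$, so the angles at $u_0$ and $u_r$ are not flat and the cell is a strictly convex quadrilateral.

\smallskip\noindent{\bf Case 3:} $U$ is not drawn straight. Put $U^\circ=\{u_1,\dots,u_{r-1}\}$. The pocket has a non-flat angle in $X$ and one in $U^\circ$. Hence the open segment $u_0u_r$ lies in its interior, and $X$ and $U^\circ$ lie strictly on opposite sides of the line $u_0u_r$. In particular, $u_0$ and $u_r$ do not share a side.

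Let $Z$ be the subgraph of the pocket induced by $U^\circ$ and its neighbors. As the pocket is chordless, the vertices of $Z$ outside $U$ lie strictly inside the pocket. The outer boundary walk of $Z$ contains $U$. A vertex of $U^\circ$ occurs only once on this walk, because all faces of the pocket at that vertex are faces of $Z$. No other vertex is a cut vertex of $Z$, because every vertex of $Z$ is on or adjacent to the path $U^\circ$; so no other vertex is repeated either. The walk is thus a cycle, made of $U$ and a second path $D$ from $u_0$ to $u_r$.

The path $D$ has an inner vertex, since $u_0u_r$ is not an edge of the pocket. Each inner vertex of $D$ has a neighbor in $U^\circ$. Also, $D$ is chord-free in the pocket, since a chord would belong to $Z$ and would separate an inner vertex of $D$ from $U^\circ$. We make $D$ a brace. It splits the pocket into two convex parts, an \emph{upper} one containing $X$ and a \emph{lower} one containing $U^\circ$.

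Every chord of either part joins an inner vertex of $D$ to a vertex of $X$ or of $U^\circ$, which is off the line $u_0u_r$. Wherever the vertices of $D$ are placed, such a chord runs through the interior of its part. We cut along all these chords and obtain chordless convex pieces.

An upper piece is bounded by a subpath of $X$, a subpath of $D$, and two edges. If the subpath of $D$ is a single vertex, the piece is a triangular cell with base $X$. Otherwise it is a cell with its base on $D$. Its angles in $X$ are at most those of the pocket, and its angles at the ends of the base are not flat because $X$ is off the line $u_0u_r$.

In the lower part, \emph{every} inner vertex of $D$ is incident to a chord. So each lower piece contains one inner vertex of $D$ or two consecutive ones, and its angles there are less than $\pi$. Its other boundary vertices form a subpath of $U$. Each lower piece is therefore a pocket with fewer faces. It follows that the process ends, and that properties 1--3 then hold.

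\smallskip
For the running time, represent a pocket by $X$, $u_0$, and $u_r$. Case~3 applies exactly when $r\ge2$ and $u_0,u_r$ share no side, which is a constant-time test. A vertex strictly inside the pocket belongs to $Z$ exactly when it has a neighbor on $B$ outside $X\cup\{u_0,u_r\}$. If each vertex keeps a list of its neighbors on $B$, this too is a constant-time test. We trace $D$ from $u_0$ by rotating around the current vertex, through the upper part, until we meet an edge of $Z$. The edges we skip end up in cells and are not scanned in later pockets. We find the new chords by scanning the edges at the inner vertices of $D$, and a vertex is an inner vertex of at most one brace. The total time is linear.
\end{proof}

\section{Straight Frame and Linear Scale}
In this section we prove the following theorem, from which our grid bounds follow by a suitable choice of $P$.

\begin{theorem}\label{thm:main}
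Given a framed graph $G^*$ with $n$ vertices and $k$ sides, we can compute in linear time powers of two $N_1,\dots,N_k$, with $\sum_iN_i=O(n)$, that have the following property. For every convex $k$-gon $P$ we can compute in linear time an aligned drawing of $G^*$ in $P$ such that
\begin{enumerate}
\item[(a)] if $c_i,c_{i+1}\in N_i\Z^2$ for every $i$, then all vertices lie in $\Z^2$; and
\item[(b)] the resolution is $\Omega(d(P)/n)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:cell} draws one cell, assuming that its base is suitably spaced, and Section~\ref{sec:space} finds such a spacing. Section~\ref{sec:alg} combines the two. We write $\wid(T)$ for the \emph{width} of a triangle $T$. This is its least altitude, or twice its area divided by its diameter.

\subsection{Drawing a Cell}\label{sec:cell}
Let $H$ be a disk whose outer cycle is divided into three chord-free paths by vertices $a_1,a_2,a_3$, in counterclockwise order. Any separating pair of a disk is the pair of ends of a chord. Thus $H$ becomes 3-connected when a new vertex is joined to $a_1,a_2,a_3$, and so it has a Schnyder wood. We use the following standard properties of its regions and its angle labeling~\cite{felsner,bfm}. Each vertex $v$ partitions the inner faces into three sets $R_1(v),R_2(v),R_3(v)$, such that
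\begin{enumerate}
\item[(S1)] $R_i(v)=\emptyset$ for each vertex $v$ of the outer path opposite $a_i$, including its ends;
\item[(S2)] the vertices of each inner face $t$ can be named $v_1,v_2,v_3$ counterclockwise so that, for $j\ne i$, we have $R_i(v_j)\subseteq R_i(v_i)$ and $t\in R_i(v_i)\setminus R_i(v_j)$.
\end{enumerate}
The wood can be found in linear time. So can the total weights of all the sets $R_i(v)$, for any weights on the faces, by the usual face-counting traversal.

We also use a standard consequence of the degree of a map (see, e.g.,~\cite{lipman}). If a straight-line drawing of a disk maps the outer cycle bijectively onto the boundary of a convex polygon, and every inner face is nondegenerate and keeps its orientation, then the drawing has no crossings.

Let $e=vv'$ be an edge of the outer path from $a_1$ to $a_2$, with $v$ first, and let $t_e$ be its inner face. By (S1) and (S2), neither $v$ nor $v'$ is the vertex $v_3$ of $t_e$. So $v=v_1$ and $v'=v_2$. The sets $F_e=R_2(v')\setminus R_2(v)$ therefore partition the inner faces, and $t_e\in F_e$. The same reasoning applies, cyclically, to the other two outer paths. For a function on faces or edges, its value on a set means the sum over that set.

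\begin{lemma}\label{lem:triangle}
Let $\omega$ assign positive integers to the inner faces of $H$, and let $M$ be a positive integer. Place $a_1,a_2,a_3$ counterclockwise at the corners of a triangle $T$. Place the outer path from $a_1$ to $a_2$ in order along $a_1a_2$, so that each edge $e$ takes a fraction at least $2\omega(F_e)/M$ of that segment. In linear time this extends to a drawing of $H$ in $T$ in which
\begin{enumerate}
\item the barycentric coordinates of all other vertices are multiples of $1/M$;
\item each edge $e$ of the outer path from $a_2$ to $a_3$ takes a fraction at least $2\omega(t_e)/M$ of $a_2a_3$; and
\item each inner face has width at least $\wid(T)/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use barycentric coordinates $x_1,x_2,x_3$ scaled to have sum $M$. Let $\xi(v)$ be the prescribed value of $x_2$ at a vertex $v$ on $a_1a_2$. For each edge $e=vv'$ there, $\lfloor\xi(v')\rfloor-\lfloor\xi(v)\rfloor\ge2\omega(F_e)$. Give each face $t$ the weight $w(t)=2\omega(t)$, and then raise $w(t_e)$ until $w(F_e)=\lfloor\xi(v')\rfloor-\lfloor\xi(v)\rfloor$. The weights are integers with sum $M$.

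Set $x_i(v)=w(R_i(v))$ for every vertex $v$. By (S2), each face $t$ satisfies $x_i(v_i)-x_i(v_j)\ge w(t)\ge2$ for $j\ne i$. With (S1), this shows that the three outer paths run in order along the sides of $T$, and it gives property~2. A vertex $v$ on $a_1a_2$ now has $x_2(v)=\lfloor\xi(v)\rfloor$. Slide it to its prescribed position, which increases $x_2$ and decreases $x_1$ by less than~1. Property~1 holds, and every face still satisfies
\begin{equation}\label{eq:margin}
x_i(v_i)-x_i(v_j)\ge1\qquad(j\ne i).
\end{equation}

Consider all triples of points $(v_1,v_2,v_3)$ with $x_i(v_i)>x_i(v_j)$ for all $j\ne i$. No such triple is collinear, since the middle point of a collinear triple cannot be the strict maximum of an affine function. These triples form a convex set containing $(a_1,a_2,a_3)$, so all of them are counterclockwise. Hence the drawing has no crossings.

Finally, moving a point by less than $\wid(T)/(2M)$ changes each $x_i$ by less than $1/2$. By~(\ref{eq:margin}), such moves cannot make the vertices of a face collinear. But any triangle can be flattened by moving each vertex by half its width. Property~3 follows.
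\end{proof}

\begin{lemma}\label{lem:cell}
Let $K$ be a cell with $f$ faces. In $O(f)$ time we can assign positive integers $\ell(e)$, with sum $f$, to the edges of its base so that the following holds. Suppose that, in a placement, each base edge $e$ takes a fraction at least $\ell(e)/(12f)$ of the base. Then for any integer $M\ge24f$ we can draw the inside of $K$ in $O(f)$ time, with straight edges and no crossings, so that
\begin{enumerate}
\item each inner vertex of $K$ is a convex combination of corners of $K$ whose coefficients are multiples of $1/M$; and
\item each face has width at least $\wid(T)/M$, for some triangle $T$ spanned by corners of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\ell(e)/(12f)\ge2\ell(e)/M$. If $K$ is a triangle, apply Lemma~\ref{lem:triangle} with the base as $a_1a_2$, with $\omega\equiv1$, and with $\ell(e)=|F_e|$.

Otherwise, let the corners be $a_1,a_2,y,x$ in counterclockwise order, with the base from $a_1$ to $a_2$. Since $K$ is chordless, the neighbors of $y$ in $K$ form a path from $x$ to $a_2$ whose inner vertices lie strictly inside $K$. Let $Q$ be a shortest path of this kind. It is chord-free, and it splits $K$ into a disk $H$ with corners $a_1,a_2,x$ and a disk $H'$ with corners $x,a_2,y$.

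Treating $H'$ as in the triangular case, with base $Q$, gives numbers $\ell'(e)$ on the edges of $Q$. Their sum is the number of faces of $H'$. For a face $t$ of $H$, let $\omega(t)$ be $1$ plus the sum of $\ell'(e)$ over the edges of $t$ on $Q$. For a base edge $e$ of $K$, put $\ell(e)=\omega(F_e)$. These numbers sum to $f$.

Draw $H$ in the triangle $a_1a_2x$ by Lemma~\ref{lem:triangle}. Each edge $e$ of $Q$ receives a fraction at least $2\ell'(e)/M$ of the diagonal $a_2x$. So we can apply the lemma again to draw $H'$ in the triangle $xa_2y$ without moving $Q$.
\end{proof}

\subsection{Spacing the Vertices of a Track}\label{sec:space}
When twin sides are identified, the bases along one overlap the bases along the other. Lengthening an edge to satisfy one cell may then upset another, and so on. The next lemma shows that these corrections cost only a constant factor in total. It also places each vertex at a multiple of a given power of two, which will later keep braces and cells on the grid.

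\begin{lemma}\label{lem:space}
Let $(v_0,\dots,v_m)$ be a path with $m\ge1$, and let $\mu_0,\dots,\mu_m\ge1$ be powers of two. Let $\cal I$ be a family of subpaths, each with at least one edge, such that every edge lies in at most two members. Let each $I\in\cal I$ carry positive integers $\ell_I(e)$ on its edges, with sum $f_I$. Put $S=\sum_j\mu_j+\sum_If_I$. In $O(S)$ time we can find a power of two $L$, with $S\le L\le16S$, and integers $0=t_0<\dots<t_m=L$ such that the lengths $\lambda(v_{j-1}v_j)=t_j-t_{j-1}$ satisfy the following:
\begin{enumerate}
\item $\mu_j$ divides both $t_j$ and $L$, and each edge at $v_j$ has length at least $\mu_j/2$;
\item the first and last edges have length at least $L/16$; and
\item $\lambda(e)/\lambda(I)\ge\ell_I(e)/(12f_I)$ whenever $e\in I\in\cal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0(v_{j-1}v_j)=\mu_{j-1}+\mu_j$, increased by $S$ for the first and last edges. Keep a counter $s_I$, initially $0$, for each $I$, and define
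\[
h(e)=h_0(e)+\sum_{I\ni e}s_I\,\ell_I(e).
\]
As long as some $I$ has $h(I)>4s_If_I$, increase that $s_I$ by one.

Let $\Lambda_0$ and $\Lambda$ be the sums of $h_0$ and $h$ over the path, and put $F=\sum_If_I$ and $Y=\sum_Is_If_I$. Then $\Lambda=\Lambda_0+Y$. Since $h$ never decreases, we always have $4(s_I-1)f_I\le h(I)$. Summing over $I$ gives $4Y-4F\le2\Lambda=2\Lambda_0+2Y$, and so
\[
Y\le\Lambda_0+2F\le4S.
\]
Thus the process stops, with $S\le\Lambda\le8S$. Increasing $s_I$ adds $f_I$ to $Y$. It takes $O(f_I)$ time to update the sums and the list of violated conditions, so the total time is $O(S)$. At the end, $h(e)/h(I)\ge\ell_I(e)/(4f_I)$ for all $e\in I$.

Let $L$ be the least power of two with $L\ge\Lambda$. Each $\mu_j$ is at most $L$ and hence divides it. Lay the path on $[0,L]$ with edge lengths $h'(e)=h(e)L/\Lambda$, and move each $v_j$ to a nearest multiple $t_j$ of $\mu_j$. The ends do not move. The length of $e=v_{j-1}v_j$ changes by at most $(\mu_{j-1}+\mu_j)/2\le h'(e)/2$. Therefore $h'(e)/2\le\lambda(e)\le3h'(e)/2$, which gives properties~1 and~3. The first and last edges have length at least $SL/(2\Lambda)\ge L/16$.
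\end{proof}

\subsection{The Peel-and-Brace Algorithm}\label{sec:alg}
We pass divisibility requirements outward, from the cells to the braces to the sides. We then assign positions in the opposite order.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make $G^*$ a disk and apply Lemma~\ref{lem:brace}. Then proceed as follows.

\smallskip\noindent{\bf Cells:} For each cell $K$, with $f_K$ faces, compute the numbers $\ell(e)$ of Lemma~\ref{lem:cell}. Let $M_K$ be the power of two with $24f_K\le M_K<48f_K$.

\smallskip\noindent{\bf Braces:} For an inner vertex $v$ of a brace, let $\mu(v)$ be the largest $M_K$ among the cells with corner $v$, or $1$ if there is none. Apply Lemma~\ref{lem:space} to each brace $D$, using these values at its inner vertices, the value $1$ at its ends, and the bases lying on $D$ as $\cal I$. Call the resulting total length $N_D$.

\smallskip\noindent{\bf Sides:} For $v$ on $B$, let $\mu(v)$ be the maximum of $1$, of $M_K$ over the cells with corner $v$, and of $N_D$ over the braces ending at $v$. Treat each pair of twin sides as one path, and give each of its vertices the larger of its two values of $\mu$. Apply Lemma~\ref{lem:space} to this path, using the bases on both twins as $\cal I$. Treat a side without a twin in the same way on its own. Call the total length obtained for $P_i$ by the name $N_i$.

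\smallskip
A brace edge borders two cells and an edge of $B$ borders one, so the hypothesis of Lemma~\ref{lem:space} holds each time. We have $\sum_KM_K=O(n)$. A cell has one base and at most four corners, so $\sum_DN_D=O(n)$. A brace has two ends and a vertex lies on at most two sides, so $\sum_iN_i=O(n)$. The same sums bound the running time.

Now let $P$ be given. On a track with ends $a,b$ and total length $L$, put the $j$th vertex at $a+(t_j/L)(b-a)$. Do this first for the sides and then for the braces. The result is a placement, and it is aligned because twins use the same numbers $t_j$. By Lemma~\ref{lem:space}(3), every base on a track meets the hypothesis of Lemma~\ref{lem:cell}. A base that is a chord has one edge and meets it trivially. Fill each cell $K$ using $M=M_K$. By Lemma~\ref{lem:brace}(3), we obtain an aligned drawing of $G^*$ in $P$.

\smallskip\noindent{\bf Proof of (a).}
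If $a,b\in L\Z^2$, and $\mu$ divides both $t$ and $L$, then $a+(t/L)(b-a)\in\mu\Z^2$. Applied to the sides, this shows that each vertex $v$ of $B$ lies in $\mu(v)\Z^2$. As all our moduli are powers of two, the ends of each brace $D$ then lie in $N_D\Z^2$. So each inner vertex $v$ of a brace lies in $\mu(v)\Z^2$ as well. Hence the corners of each cell $K$ lie in $M_K\Z^2$, and its inner vertices lie in $\Z^2$ by Lemma~\ref{lem:cell}(1).

\smallskip\noindent{\bf Proof of (b).}
Put $d=d(P)$ and $N=\max_iN_i$. A segment from a vertex $v$ to another vertex, or to a point of a non-incident edge, stays in $P$. It must therefore reach the edge opposite $v$ in some face at $v$. So it suffices to show that every face has width $\Omega(d/N)$. By Lemma~\ref{lem:cell}(2), this follows if
\begin{equation}\label{eq:goal}
\wid(T)=\Omega(M_Kd/N)
\end{equation}
for every triangle $T$ spanned by corners of a cell $K$.

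For a segment $s$ and a point $z$ off its line, let $\wid(s,z)$ be the width of the triangle they span. We use two rules.
\begin{enumerate}
\item[(R1)] If $s'\subseteq s$, then $\wid(s',z)\ge(|s'|/|s|)\wid(s,z)$.
\item[(R2)] Let the segment $s$ be the intersection of $P$ with a line. Let $z$ be off this line, and let it be an inner vertex of a track lying in one closed halfplane of the line. Then some end $b$ of the track is off the line and has $\wid(s,z)\ge\wid(s,b)/16$.
\end{enumerate}
In (R1), the area is multiplied by $|s'|/|s|$ and the diameter does not grow. For (R2), let the apex of the triangle move along the track. The area is an affine function of the apex, and the diameter is a convex function. Let $b$ be an end at which the diameter is largest. An end on the line lies in $s$ and gives the least possible diameter, $|s|$, so we may take $b$ off the line. The diameter at $z$ is at most that at $b$. By Lemma~\ref{lem:space}(2), the area at $z$ is at least $1/16$ of that at $b$. This proves (R2).

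If $s$ is a whole side of $P$ and $z$ is a track vertex not on it, at most two uses of (R2) replace $z$ by a corner of $P$. With (R1), this gives
\begin{equation}\label{eq:side}
\wid(s',z)\ge\frac{|s'|}{|s|}\cdot\frac d{256}\qquad\mbox{for every segment } s'\subseteq s.
\end{equation}

Next, let $p,q$ be distinct vertices of $B$ that share a side or are the ends of a chord or brace. Suppose that $\mu(p),\mu(q)\ge m$, and note that then $m\le N$. We claim that every track vertex $z$ off the line $pq$ has
\begin{equation}\label{eq:diag}
\wid(pq,z)=\Omega(md/N).
\end{equation}
If $p,q$ share a side, they are at least a fraction $m/(2N)$ of it apart by Lemma~\ref{lem:space}(1), and~(\ref{eq:side}) applies. Otherwise the segment $pq$ is the intersection of $P$ with a line. No brace crosses it, so by (R2) we may assume that $z$ is on $B$. If $z$ shares a side with $p$ or $q$, then Lemma~\ref{lem:space}(1) and~(\ref{eq:side}) apply to that pair.

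In the remaining case, no two of the three vertices share a side. The line through two of them then misses every side that contains the third. If the third is not a corner of $P$, (R2) replaces it by one. After at most three such steps, either all three vertices are corners of $P$, or two share a side and one of these two is a corner. In the first event the width is at least $d$. In the second, the two are at least $1/16$ of their side apart, and~(\ref{eq:side}) gives width $\Omega(d)$. This proves~(\ref{eq:diag}).

Finally, any three corners of a cell $K$ include two, $p$ and $q$, that are the ends of its base or of its top. Both have $\mu\ge M_K$. Let $z$ be the third. If $p$ and $q$ are on $B$, then~(\ref{eq:diag}) gives~(\ref{eq:goal}). Otherwise both lie on a brace $D$, and one is an inner vertex of $D$. By Lemma~\ref{lem:space}(1), the segment $pq$ is at least a fraction $M_K/(2N_D)$ of $D$. By~(\ref{eq:diag}), $\wid(D,z)=\Omega(N_Dd/N)$. Now (R1) gives~(\ref{eq:goal}).
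\end{proof}

\subsection{Grid Embedding in a Square or Other Prescribed Frame}

\begin{theorem}\label{thm:torus}
For every framed graph $G^*$ with $n$ vertices and $k$ sides there is an integer $N=O(n)$ such that, for every convex $k$-gon $P$ with integer corners, an aligned grid drawing of $G^*$ in $NP$ can be computed in linear time. In particular, a toroidal graph cut along a chord-free schema with four sides has a periodic straight-line drawing in a square frame on an $O(n)\times O(n)$ grid.
\end{theorem}

\begin{proof}
Take $N=\max_iN_i$ in Theorem~\ref{thm:main}. Every $N_i$ divides $N$, so part~(a) applies to $NP$. For the torus, let $P$ be the unit square. Opposite sides are twins, and alignment makes each a translate of the other.
\end{proof}

\section{Tight Bounds for Non-Toroidal Graphs}
A convex lattice $k$-gon has area $\Omega(k^3)$, so Theorem~\ref{thm:torus} can guarantee no better than $O(k^3n^2)$ area. But Theorem~\ref{thm:main} bounds the sum of the $N_i$, and not only their maximum. We can save a factor of $k^2$ by fitting the frame to the graph.

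\paragraph{Choosing the Frame.}
We use the edge directions of Jarn\'{\i}k's polygon~\cite{jarnik} and adjust the side lengths.

\begin{theorem}\label{thm:genus}
Every framed graph with $n$ vertices and $k\ge4$ sides has an aligned drawing in a convex $k$-gon on an $O(n\sqrt k)\times O(n\sqrt k)$ grid. It can be computed in linear time.
\end{theorem}

\begin{proof}
Take the $k$ shortest primitive vectors of $\Z^2$, breaking ties arbitrarily, and call them $u_1,\dots,u_k$ in counterclockwise order. They include the four unit vectors. Their greatest length $\rho$ is $O(\sqrt k)$, because primitive vectors have positive density. They can be listed in $O(k)$ time from a Farey sequence.

The triangle $0,u_{i-1},u_i$ contains no further lattice point. Such a point would give a primitive vector strictly between $u_{i-1}$ and $u_i$ and shorter than the longer of them. By Pick's formula, $\det(u_{i-1},u_i)=1$.

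With the $N_i$ of Theorem~\ref{thm:main}, define
\[
A_i=\max(N_{i-1},N_i,N_{i+1}),\quad W_i=A_{i-1}+A_i+A_{i+1},\quad s_i=\lceil2\rho W_i/|u_i|\rceil.
\]
Then $\sum_is_i|u_i|=O(\rho n)$. Increase the coefficients of the unit vectors, by $O(\rho n)$ in total, so that $\sum_is_iu_i=0$. The vectors $s_iu_i$ are now the sides $c^0_{i+1}-c^0_i$ of a convex lattice $k$-gon of perimeter $O(\rho n)$. Its $i$th side lies on a line $\det(u_i,x)=b^0_i$, and its corners are $c^0_i=b^0_{i-1}u_i-b^0_iu_{i-1}$.

Round $b_i^0$ to a nearest multiple $b_i$ of $A_i$, and set
\[
c_i=b_{i-1}u_i-b_iu_{i-1}.
\]
Both $c_i$ and $c_{i+1}$ satisfy $\det(u_i,x)=b_i$, so $c_{i+1}-c_i$ is parallel to $u_i$. It differs from $s_iu_i$ by a vector of length at most $\rho(A_{i-1}+2A_i+A_{i+1})/2\le\rho W_i\le s_i|u_i|/2$. It is thus a positive multiple of $u_i$, and the points $c_i$ form a convex $k$-gon of perimeter $O(n\sqrt k)$. Finally, $N_i$ divides $b_{i-1}$, $b_i$, and $b_{i+1}$, so $c_i,c_{i+1}\in N_i\Z^2$. Theorem~\ref{thm:main}(a) completes the proof.
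\end{proof}

For a canonical schema, the grid is $O(n\sqrt g)\times O(n\sqrt g)$. With Lemma~\ref{lem:peel}, every simple graph $G=(V,E)$ cellularly embedded in an orientable surface of genus $g\ge1$ has an aligned straight-line, straight-frame drawing on a square grid of side $O(\sqrt g\,(|V|+g))$.

\paragraph{Matching Lower Bounds.}
We combine nested triangles~\cite{dlt} with the classical fact, going back to R\'enyi and Sulanke~\cite{rs}, that some three consecutive corners of a convex $k$-gon span only a fraction $O(1/k^3)$ of its area. We include the short proof. As in our upper bounds, the schema is part of the input.

\begin{theorem}\label{thm:lower}
(a) For all $g,m\ge1$ there is a genus-$g$ graph with a chord-free canonical schema such that $G^*$ has $n=12g(m+1)$ vertices, and the frame of every straight-line, straight-frame grid drawing of the plane graph $G^*$ encloses area $\Omega(gn^2)$.

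(b) For every convex $k$-gon $P$ and every $m\ge k$ there is a framed graph with $n=k+3m$ vertices whose drawings in $P$ all have resolution at most $2d(P)/n$.
\end{theorem}

\begin{proof}
(a) Take a cycle with $k=4g$ sides of three edges each. At each corner, join its two neighbors by an edge, forming a triangle that we call an \emph{ear}. Put $m$ nested vertex-disjoint triangles inside each ear, with edges to make the graph connected. The sides are chord-free, and gluing them in the canonical pattern gives a graph cellularly embedded in the surface of genus $g$.

Consider a grid drawing, and let an ear have area $\alpha$. For $\phi\in\R^2$, let $r(\phi)$ be the length of the range of $\langle\phi,x\rangle$ over the ear. If $\phi$ is a nonzero integer vector, each nested triangle shortens the range by at least 2, so $r(\phi)\ge2m$. The set $\{\phi:r(\phi)<1\}$ is a centrally symmetric hexagon of area $3/(2\alpha)$. Indeed, its area is $3$ for the triangle $(0,0),(1,0),(0,1)$, and the general case follows by an affine map. Minkowski's convex body theorem gives $(2m)^2\cdot3/(2\alpha)\le4$, that is, $\alpha\ge3m^2/2$.

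Each angle of the frame is an angle of an ear, so the frame is a convex $k$-gon. Let $A$ be its area. By John's ellipse theorem, an area-preserving affine map places its boundary between two concentric circles whose radii have ratio 2. Its perimeter is then at most $4\sqrt{\pi A}$. Let $l_i$ be the side lengths after this map, and let $\theta_i$ be the exterior angles, which sum to $2\pi$. The triangle $c_{i-1}c_ic_{i+1}$ contains an ear and has area at most $l_{i-1}l_i\theta_i/2$. By the inequality of arithmetic and geometric means,
\[
\frac{3m^2}2\le\Bigl(\prod_{i=1}^k\frac{l_{i-1}l_i\theta_i}2\Bigr)^{1/k}\le\frac12\Bigl(\frac{4\sqrt{\pi A}}k\Bigr)^2\,\frac{2\pi}k=\frac{16\pi^2A}{k^3}.
\]
Hence $A=\Omega(k^3m^2)=\Omega(gn^2)$.

(b) Take a $k$-cycle whose sides are single edges. Add the missing edges of a triangle of corners of width $d(P)$, and nest $m$ triangles inside it as above. In a drawing of resolution $\delta$, each of these triangles contains the $\delta$-neighborhood of the next. So the width drops by at least $2\delta$ at each step, and $\delta\le d(P)/(2m)\le2d(P)/n$.
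\end{proof}

\section{Conclusion and Future Work}
We have shown that the worst-case area of a straight-line, straight-frame drawing with a given chord-free canonical schema is $\Theta(gn^2)$, whether or not twin sides must be aligned. On the torus, then, periodicity and a square frame together cost only a constant factor over the planar bound.

Our constants are far larger than those of the periodic drawings in~\cite{cff}, and it would be useful to reduce them. Our lower bound concerns a given schema; we do not know the best area in terms of $|V|$ and $g$ when the algorithm may choose where to cut. Finally, we triangulate the input, so its original faces need not be drawn convex. We leave open whether our bounds can be met with convex faces whenever a convex drawing exists.

\end{document}
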